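\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Problem}{Problem}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}
\def\Q{\mathbb Q_p}\def\Z{\mathbb Z}\def\F{\mathbb F}\def\PP{\mathbb P}
\def\n{\mathfrak n}\def\s{\mathfrak s}\def\fsl{\mathfrak{sl}}
\def\GL{\mathrm{GL}}\def\ad{\operatorname{ad}}\def\Ad{\operatorname{Ad}}
\def\la{\langle}\def\ra{\rangle}

\begin{document}
\title[Profinite groups with countable NCC]{Profinite groups with countably many conjugacy classes of maximal procyclic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A profinite group has countable NCC if the conjugates of countably many procyclic subgroups cover it. Barnea, Camina, Ershov and Lewis asked for a classification of such groups. We classify the linear and the solvable pro-$p$ groups with countable NCC, and prove that every profinite group with countable NCC is virtually prosolvable and has finitely generated Sylow subgroups. If the Sylow subgroups are linear or solvable, the group is virtually pronilpotent-by-procyclic.
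\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
For a profinite group $G$, let $\mathrm{NCC}(G)$ be the least number of procyclic subgroups whose conjugates cover $G$. Barnea, Camina, Ershov and Lewis \cite{BCEL} described the groups with finite NCC up to commensurability. Such groups are virtually pronilpotent, and the infinite pro-$p$ examples are $p$-adic analytic with Lie algebra $\Q$ or $\fsl_1(D)$. Here and below, $D$ is the quaternion division algebra over $\Q$. They then posed the following problem.

\begin{Problem}[{\cite[Problem~1]{BCEL}}]
Describe all profinite groups whose NCC is countable.
\end{Problem}

The examples given in \cite{BCEL} are the virtually procyclic groups, the affine group of $\Z_p$ and, using \cite{BJL}, the group $\mathrm{PGL}_2(\Z_p)$. Two neighboring problems have been solved. A profinite group with countably many conjugacy classes of elements is finite \cite{JN}, and a profinite group covered by countably many procyclic subgroups is finite-by-procyclic \cite{AS}.

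The reductions in \cite{BCEL} rest on a single number which bounds the NCC of all finite quotients. No such number is available in the countable case, and the answer is quite different: there are examples of arbitrarily large derived length, examples of infinite rank, and examples which are not virtually pronilpotent.

We do not solve the problem in full. We cannot exclude the existence of a pro-$p$ group with countable NCC which is neither linear nor solvable, although we know of no such group. Theorems~\ref{main:analytic}, \ref{main:prop} and \ref{main:sylow} hold regardless of this, while Theorem~\ref{main:profinite} has a hypothesis on the Sylow subgroups.

\subsection{Pro-$p$ groups with countable NCC}
We begin with the analytic case. Let $S^k$ be the $\fsl_2(\Q)$-module of binary forms of degree $k$.

\begin{Theorem}\label{main:analytic}
A $p$-adic analytic pro-$p$ group has countable NCC if and only if its Lie algebra $L$ is of one of the following types.
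\begin{itemize}
\item[(i)] $\dim L\le 1$.
\item[(ii)] $L$ is one of $\fsl_2(\Q)$, $\fsl_2(\Q)\ltimes S^1$, $\fsl_2(\Q)\ltimes S^3$, $\fsl_1(D)$ and $\fsl_1(D)\ltimes D$. The second factors are abelian, and $\fsl_1(D)$ acts on $D$ by left multiplication.
\item[(iii)] $L=\Q x\ltimes\n$, where $\n$ is nilpotent of dimension at most $4$ and $\ad x$ is invertible on $\n$. Moreover, either $\dim\n=1$, or $\n/[\n,\n]$ has dimension $2$ and $x$ does not act on it as a scalar.
\item[(iv)] $L=\Q x\ltimes \n$, where $n=\dim\n\ge5$ and $\n$ has a basis $\{E_i\}_{i\in\Sigma}$ with $\Sigma=\{1,\dots,n\}$ or $\Sigma=\{1,\dots,n-1,n+1\}$. Moreover, $[x,E_i]=iE_i$, and $[E_i,E_j]\ne0$ whenever $i\neq j$ and $i+j\in\Sigma$.
\end{itemize}
\end{Theorem}

\begin{Remark}
The main examples of type (iv) are the truncated Witt algebras, with $x=t\partial_t$ and $E_i=t^{i+1}\partial_t$. Thus the group of substitutions $t\mapsto a_1t+\dots+a_{n+1}t^{n+1}$ modulo $t^{n+2}$, with $a_i\in\Z_p$ and $a_1\equiv1\pmod p$, has countable NCC. Its derived length tends to infinity with $n$. The graded Lie algebras with $\Sigma=\{1,\dots,n\}$ and $[E_1,E_i]\neq0$ for $1<i<n$ are classified in \cite{Mi}; we will not need this.
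\end{Remark}

We call a pro-$p$ group \emph{linear} if it is a closed subgroup of $\GL_n(R)$, where $R$ is a commutative local profinite ring of residue characteristic $p$. This includes the pro-$p$ subgroups of $\GL_n(K)$ for local fields $K$ of residue characteristic $p$, and hence all pro-$p$ groups of finite rank.

\begin{Theorem}\label{main:prop}
Let $G$ be a pro-$p$ group with countable NCC. Then $G$ has a finitely generated closed normal subgroup $N$ such that $G/N$ is $p$-adic analytic and $N$ has finite image in every linear or solvable quotient of $G$.

In particular, a linear or solvable pro-$p$ group has countable NCC if and only if it is $p$-adic analytic with Lie algebra as in Theorem~\ref{main:analytic}.
\end{Theorem}

\subsection{Profinite groups with countable NCC}
The next result applies to all profinite groups.

\begin{Theorem}\label{main:sylow}
Let $G$ be a profinite group with countable NCC and let $p$ be a prime. Then the Sylow pro-$p$ subgroups of $G$ are finitely generated, and $G$ has an open normal subgroup $K\rtimes P$, where $K$ is a pro-$p'$ group and $P$ is a pro-$p$ group with countable NCC. In particular, $G$ is virtually prosolvable.
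\end{Theorem}

\begin{Corollary}\label{cor:finitelymany}
Let $G$ be a profinite group whose order involves finitely many primes and whose Sylow subgroups are linear or solvable. Then $G$ has an open subgroup with countable NCC if and only if it has an open subgroup which is a direct product, over distinct primes $p$, of groups as in Theorem~\ref{main:analytic}.
\end{Corollary}

When infinitely many primes are involved, one further procyclic layer can appear.

\begin{Theorem}\label{main:profinite}
Let $G$ be a profinite group with countable NCC, each of whose Sylow subgroups is linear or solvable. Then $G$ has an open subgroup $H$ with a closed normal pronilpotent subgroup $F$ such that $H/F$ is procyclic. Moreover, the product of all but finitely many Sylow subgroups of $F$ is covered by the $H$-conjugates of one procyclic subgroup.
\end{Theorem}

The procyclic layer cannot be removed, and there need not be a common bound for the ranks of the Sylow subgroups.

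\begin{Proposition}\label{prop:example}
There is a metabelian profinite group with countable NCC and finite Sylow subgroups which has infinite rank and is not virtually pronilpotent.
\end{Proposition}

\subsection{Outline of the paper}
\begin{itemize}
\item In \S2 we prove Theorem~\ref{main:sylow}. The use of Baire's theorem follows \cite{BCEL}. Counting $p$-elements by means of Frobenius' theorem is also a tool in \cite{Wi}.
\item In \S3 we prove Theorem~\ref{main:analytic} by studying adjoint orbits of lines. This refines the dimension count in \cite[\S6]{BCEL}. The computation with filiform Lie algebras goes back to Vergne \cite{Ve}.
\item In \S4 we prove Theorem~\ref{main:prop}.
\item In \S5 we prove Theorem~\ref{main:profinite} and Proposition~\ref{prop:example}. As in \cite[\S4]{BCEL}, solvable linear groups with few orbits play a role.
\end{itemize}

All subgroups of profinite groups, including derived subgroups, are closed. We write $X^G$ for the union of the conjugates of $X$, and $\PP(V)$ for the set of lines in a vector space $V$. A group is \emph{$p$-nilpotent} if it has a normal pro-$p'$ subgroup with pro-$p$ quotient.

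\section{Sylow subgroups of groups with countable NCC}

\begin{Lemma}\label{lem:basic}
Let $G$ have countable NCC. The following hold:
\begin{itemize}
\item[(a)] Quotients and open subgroups of $G$ have countable NCC.
\item[(b)] Let $Z\subseteq G$ be closed and let $W$ be a non-empty relatively open subset of $Z$. Then there are $y\in W$, an open normal subgroup $M$ and a procyclic subgroup $C$ such that $Z\cap yM\subseteq C^G$.
\end{itemize}
\end{Lemma}
\begin{proof}
The claim about quotients is clear. If $H$ is open, the conjugates of a subgroup $C$ fall into finitely many $H$-classes, and we intersect their representatives with $H$. Part (b) follows from Baire's theorem, since each set $C^G$ is compact.
\end{proof}

We will use two classical results on a finite group $X$ (see \cite{Hu}). By Frobenius' theorem, the number of $p$-elements of $X$ is divisible by $|X|_p$. By Tate's theorem \cite[IV.4.7]{Hu}, if $S$ is a Sylow $p$-subgroup of $X$ and $N$ is a normal subgroup with $N\cap S\le\Phi(S)$, then $N$ is $p$-nilpotent.

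\begin{proof}[Proof of Theorem~\ref{main:sylow}]
We can assume that $p$ divides $|G|$. Apply Lemma~\ref{lem:basic}(b) to the set $Z$ of pro-$p$ elements, with $W=Z\setminus\{1\}$. We can take $C$ to be pro-$p$ and assume that $y\in C$ and $y\notin M$. Let $S$ be a Sylow pro-$p$ subgroup containing $y$.

Let bars denote images modulo an open normal subgroup of $G$ contained in $M$, and put $A=\la\bar y\ra$ and $H=A\bar M$. Every $p$-element of $\bar y\bar M$ lifts to $Z\cap yM$, so it lies in a conjugate of $\bar C$. A subgroup of $\bar C$ not contained in $\bar M$ is determined by the order of its image in $\bar G/\bar M$. Hence every $p$-element of $\bar y\bar M$ generates a conjugate of $A$. A conjugate $A^g$ has a generator in $\bar y\bar M$ precisely when $g$ normalizes $H$, and then it has $|A\cap\bar M|$ such generators. So the number of $p$-elements in $\bar y\bar M$ is
\[
t=[N_{\bar G}(H):N_{\bar G}(A)]\cdot|A\cap\bar M|.
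\]

Let $[H:\bar M]=p^e$, and let $H_1$ be the subgroup of index $p$ in $H$ containing $\bar M$. The set $H\setminus H_1$ consists of $(p-1)p^{e-1}$ cosets of $\bar M$. Power maps show that each of them contains $t$ $p$-elements. Frobenius' theorem for $H$ and $H_1$ now shows that $|\bar M|_p$ divides $t$. Therefore
\[
|N_{\bar G}(A)|_p\le [G:M]\,|A|.
\]

It follows that the $\bar S$-conjugates of $A$ have altogether at least
\[
\tfrac12|A|\,[\bar S:N_{\bar S}(A)]\ge \frac{|\bar S|}{2[G:M]}
\]
generators. All of them lie in $A\Phi(\bar S)$, which has order at most $p|\Phi(\bar S)|$. Thus $[\bar S:\Phi(\bar S)]\le 2p[G:M]$ in every such quotient, and $S$ is finitely generated.

Since $\Phi(S)$ is open in $S$, there is an open normal subgroup $N$ of $G$ with $N\cap S\le\Phi(S)$. Tate's theorem, applied to finite quotients, gives $N=K\rtimes P$ with $K$ pro-$p'$ and $P=N\cap S$. By Lemma~\ref{lem:basic}(a), $P$ has countable NCC. Finally, for $p=2$ the group $N$ is prosolvable by the Feit--Thompson theorem.
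\end{proof}

\section{$p$-adic analytic groups with countable NCC}

\subsection{Adjoint orbits of lines}
Let $L$ be a finite-dimensional Lie algebra over $\Q$. Let $\mathcal G$ be a second countable $p$-adic analytic group acting on $L$ by automorphisms, whose Lie algebra has image $\ad L$.

\begin{Definition}
We say that $L$ is \emph{sparse} if $\mathcal G$ has countably many orbits on $\PP(L)$.
\end{Definition}

This does not depend on $\mathcal G$, because open subgroups of $\mathcal G$ have countable index and the images of any two such groups have a common open subgroup. Quotients of sparse algebras are sparse.

\begin{Lemma}\label{lem:sparse}
A $p$-adic analytic pro-$p$ group $G$ has countable NCC if and only if its Lie algebra $L$ is sparse.
\end{Lemma}
\begin{proof}
Let $U$ be an open normal uniform subgroup of $G$. The logarithm is a $U$-equivariant bijection from $U$ onto a lattice in $L$, and it matches the non-trivial maximal procyclic subgroups of $U$ with the lines of $L$ \cite{DDMS}. Thus $U$ has countable NCC if and only if $L$ is sparse. This proves necessity.

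Suppose that $L$ is sparse. A procyclic pro-$p$ group has countably many subgroups, so $U$ has countably many conjugacy classes of procyclic subgroups. If $C\le G$ is procyclic and $A=C\cap U$, then $C/A$ is a finite subgroup of $N_G(A)/A$. The latter is a pro-$p$ group of finite rank, so it has finitely many classes of finite subgroups \cite[Theorem~4.23]{DDMS}. Hence there are countably many possibilities for $C$ up to conjugacy.
\end{proof}

For $y\in L$ put $T(y)=\Q y+[L,y]$.

\begin{Lemma}\label{lem:tangent}
Let $L$ be sparse. The following hold:
\begin{itemize}
\item[(a)] Every non-empty $k$-dimensional analytic submanifold of $L$ contains a point $y$ with $\dim T(y)\ge k$.
\item[(b)] If $I$ is an ideal of $L$, then $T(y)=I$ for all $y$ in a non-empty Zariski open subset of $I$.
\end{itemize}
\end{Lemma}
\begin{proof}
The map $\Q^\times\times\mathcal G\to L$ given by $(\lambda,g)\mapsto\lambda y^g$ has constant rank $\dim T(y)$. Its image is therefore a countable union of submanifolds of that dimension, and $\dim T$ is constant on it. There are countably many such images, and countably many submanifolds of dimension less than $k$ cannot cover one of dimension $k$. This proves (a). For (b), note that $T(y)\subseteq I$ for $y\in I$, and that having maximal rank is a Zariski open condition.
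\end{proof}

Theorem~\ref{main:analytic} follows from Lemma~\ref{lem:sparse} and the next two propositions.

\subsection{Necessity}
Recall that a nilpotent Lie algebra $\n$ of dimension $n$ is \emph{filiform} if its class is $n-1$. For such an algebra with $n\ge4$, put
\[
\n_1=\n,\qquad \n_k=\gamma_{k-1}(\n)\ \ (k\ge3),\qquad \n_2=\{y\in\n:[y,\n_3]\subseteq\n_5\}.
\]
These ideals form a complete flag invariant under all automorphisms and derivations.

\begin{Proposition}\label{prop:necessity}
Every sparse Lie algebra is of one of the types (i)--(iv). In type (iv) the ideal $\n$ is filiform.
\end{Proposition}
\begin{proof}
Let $L$ be sparse with $\dim L\ge2$.

\emph{Step 1: $L$ has rank one.} Choose a regular element $y$ with $T(y)=L$, and let $L^0$ be the Fitting null component of $\ad y$. Then $L^0$ is nilpotent and $L^0=\Q y+[L^0,y]$, so $\dim L^0=1$. The same holds for all non-zero quotients of $L$.

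Let $\mathfrak r$ be the radical of $L$ and $\n=[L,\mathfrak r]$. The ideal $\n$ is nilpotent and annihilates the composition factors of the adjoint module. The quotient $L/\n$ is reductive of rank one, so it is $\Q$, $\fsl_2(\Q)$ or $\fsl_1(D)$. Since $L$ has rank one, a generic element of a Levi complement to $\n$ acts invertibly on $\n$.

\emph{Step 2: the non-solvable case.} Here $L=\s\ltimes\n$, where $\s$ is a form of $\fsl_2$. The module $\n$ has no zero weight, so all its weights are odd, and hence $[\n,\n]=0$. Lemma~\ref{lem:tangent}(b) gives $\dim\n\le4$.

If $\s=\fsl_1(D)$, the absolutely irreducible modules with odd weights occur with even multiplicity in any module defined over $\Q$. So $\n$ is $0$ or $D$. If $\s=\fsl_2(\Q)$, then $\n$ is $0$, $S^1$, $S^3$ or $S^1\oplus S^1$. In the last case the pairs $(v,\lambda v)$ with $v\ne0$ form a manifold of dimension $3$ on which $\dim T=2$, contrary to Lemma~\ref{lem:tangent}(a). Thus $L$ is of type (ii).

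\emph{Step 3: the solvable case.} Now $L=\Q x\ltimes\n$ with $\ad x$ invertible on $\n$. For $y\in\n$ we have
\begin{equation}\label{eq:T}
T(y)=\Q y+\Q[x,y]+[\n,y].
\end{equation}
Let $n=\dim\n$; we can assume that $n\ge2$. Lemma~\ref{lem:tangent}(b), applied to $L/[\n,\n]$, shows that $\n/[\n,\n]$ has dimension $2$ and that $x$ is not scalar on it. If $n\le4$, then $L$ is of type (iii), so assume that $n\ge5$.

For generic $y\in\n$, \eqref{eq:T} gives $[\n,y]=[\n,\n]$. So the nilpotent operator $\ad y$ has two Jordan blocks on $\n$. Since $y$ is in its kernel and not in its image, the blocks have sizes $1$ and $n-1$. Hence $\n$ is filiform. Let $w_k\in\Q^\times$ be the eigenvalue of $x$ on $\n_k/\n_{k+1}$.

Choose $e_1\in\n\setminus\n_2$ and $e_2\in\n_2\setminus\n_3$, and put $e_3=[e_1,e_2]$ and $e_4=[e_1,e_3]$. We work modulo $\n_6$. Since $[e_2,e_3]\in\n_5$, the Jacobi identity gives $[e_2,e_4]=0$. Thus $[e_1,e_4]\neq0$ and $w_5=3w_1+w_2$. If $[e_2,e_3]=0$, then $\n_2$ is abelian of dimension $4$, and $\dim T(y)\le3$ for all $y\in\n_2$ by \eqref{eq:T}. This contradicts Lemma~\ref{lem:tangent}(b). Hence $[e_2,e_3]\ne0$ and $w_5=w_1+2w_2$. So $w_2=2w_1$, and after rescaling $x$ we have $w_k=k$ for $k\le5$.

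Returning to $\n$, we see that $w_{k+1}-w_k\in\{1,2\}$ for all $k$. So $x$ is diagonalizable on $\n$ with one-dimensional eigenspaces, and we let $E_i$ span the eigenspace for $i$.

\emph{Step 4: the set of eigenvalues.} Suppose that $w_m\ne m$ for some $m$, and take the least such $m$. Then $m\ge6$, $w_m=m+1$, and $m$ is not an eigenvalue. Put $E_m=0$, and normalize so that $E_{i+1}=[E_1,E_i]$ for $2\le i\le m-1$ and $E_{m+1}=[E_2,E_{m-1}]$. Applying $\ad E_1$ to $[E_i,E_{m-i}]=0$, we obtain
\begin{equation}\label{eq:Q}
[E_i,E_{m+1-i}]=(-1)^iE_{m+1}\qquad(2\le i\le m-1).
\end{equation}

Put $B_i=[E_i,E_{m+2-i}]$, so that $B_2=B_m=0$. Applying $\ad E_1$ to \eqref{eq:Q} gives $B_i+B_{i+1}=(-1)^i[E_1,E_{m+1}]$. The alternating sum of these equations is $(m-2)[E_1,E_{m+1}]=0$. Hence $[E_1,E_{m+1}]=0$ and all $B_i$ vanish. Applying $\ad E_1$ to $B_3$ and $B_4$ gives $[E_4,E_{m-1}]=0$ and then $[E_5,E_{m-2}]=0$. Therefore
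\[
-[E_2,E_{m+1}]=[E_2,[E_3,E_{m-2}]]=[[E_2,E_3],E_{m-2}]+[E_3,[E_2,E_{m-2}]]=0.
\]
So $E_{m+1}$ is central in $\n$, which means that $m=n$. The set $\Sigma$ of eigenvalues is thus as in (iv).

\emph{Step 5: the brackets are non-zero.} Suppose that $[E_i,E_j]=0$ with $i<j$ and $m=i+j\in\Sigma$. By \eqref{eq:Q}, $m\neq n+1$. Factor out $\n_{m+1}$. Then any $y\in\n_i\setminus\n_{i+1}$ commutes with the $i+2$ independent elements $y,E_j,\dots,E_m$. By \eqref{eq:T},
\[
\dim T(y)\le 2+m-(i+2)<\dim\n_i,
\]
contrary to Lemma~\ref{lem:tangent}(b). Thus $L$ is of type (iv).
\end{proof}

\subsection{Sufficiency}

\begin{Proposition}
The Lie algebras of types (i)--(iv) are sparse.
\end{Proposition}
\begin{proof}
Type (i) is trivial.

In type (ii), write $L=\s\ltimes\n$ and take $\mathcal G=\mathbf S(\Q)\ltimes\n$, where $\mathbf S$ is $\mathrm{SL}_2$ or $\mathrm{SL}_1(D)$. Over $\overline{\Q}$, the group $\mathrm{SL}_2$ has finitely many orbits on each of $\PP(\fsl_2)$, $\PP(S^1)$ and $\PP(S^3)$. An orbit of $\mathbf S(\Q)$ is open in the set of rational points of its geometric orbit. Also, all orbits of $\mathrm{SL}_1(D)$ on $\PP(D)$ are open. So there are countably many orbits on $\PP(\s)$ and on $\PP(\n)$.

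Now consider $s+v$ with $0\ne s\in\s$ and $v\in\n$. If $s$ is semisimple, it acts invertibly on $\n$, so $s+v$ is conjugate to $s$. Otherwise we can assume that $s$ is the standard raising operator and $\n=S^k$. Then $s+v$ is conjugate to $s+bv_0$, where $v_0$ is a lowest weight vector. The diagonal torus acts on the corresponding lines by $b\mapsto t^{-k-2}b$, with finitely many orbits.

In types (iii) and (iv), take $\mathcal G=\mathcal T\exp(\ad\n)$, where $\mathcal T=\exp(p^r\Z_p\ad x)$ for a large $r$. Since $\ad x$ is invertible on $\n$, the set $x+\n$ is a single orbit of $\exp(\ad \n)$. It remains to consider lines in $\n$. We will use the following fact: if $x$ acts on a plane and is not scalar, then $\mathcal T$ has countably many orbits on the lines of that plane. Indeed, at most two lines are fixed, and all other orbits are open.

In type (iii) this settles the case $\dim\n\le2$. If $\dim\n=3$, or if $\dim\n=4$ and $y\notin\n_2$, then for $y\notin[\n,\n]$ the set $y+[\n,\n]$ is a single orbit of $\exp(\ad\n)$, and we apply the fact to $\n/[\n,\n]$. For $\dim\n=3$ only the central line remains. For $\dim\n=4$, the eigenvalues of $x$ on $\n_2$ are $w_2$, $w_2+w_1$ and $w_2+2w_1$, with $w_1\ne0$. Let $e_2,e_3,e_4$ be corresponding eigenvectors. Every line in $\n_2$ is conjugate to $\Q e_3$ or to a line in the plane spanned by $e_2$ and $e_4$, and the fact applies again.

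In type (iv), let $y=E_k+\sum_{l>k}a_lE_l$. If $l-k\in\Sigma\setminus\{k\}$, then conjugation by a suitable $\exp(\ad aE_{l-k})$ kills $a_l$ and preserves the earlier coefficients. So we can kill all $a_l$ except $a_{2k}$ and, when $k=1$ and $n\notin\Sigma$, the coefficient $a_{n+1}$. In the latter case, if $a_2\ne0$, we can kill $a_{n+1}$ as well by using $E_{n-1}$, because $[E_1,E_{n-1}]=0\neq[E_2,E_{n-1}]$. Thus every line in $\n$ is conjugate to a line in one of the planes $\Q E_k+\Q E_l$, and the fact completes the proof.
\end{proof}

\section{Reduction to the $p$-adic analytic case}

Throughout this section $G$ is a pro-$p$ group with countable NCC. Recall that a pro-$p$ group is $p$-adic analytic if and only if it has finite rank, and that it is then a product of finitely many procyclic subgroups \cite{DDMS}.

\begin{Lemma}\label{lem:kernel}
Let $N$ be a normal subgroup of $G$ such that $G/N$ is $p$-adic analytic. The following hold:
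\begin{itemize}
\item[(a)] $N$ is finitely generated. In particular, $G$ is finitely generated.
\item[(b)] If $N$ is solvable, then $G$ is $p$-adic analytic.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) Let $V=N/\Phi(N)$. A procyclic subgroup of $V$ has order at most $p$, so $G/N$ has countably many orbits on $V$. One of them has Haar measure $\varepsilon>0$. Hence every quotient module of $V$ of finite dimension $m\geq 1$ contains an orbit of size at least $\varepsilon p^m$.

Write $G/N$ as a product of $s$ procyclic subgroups. A $p$-element of $\GL_m(\F_p)$ has order at most $pm$, so $\varepsilon p^m\le(pm)^s$. Thus $m$ is bounded and $V$ is finite.

(b) By (a), $N/[N,N]$ has finite rank, and hence so does $G/[N,N]$. Now use induction on the derived length of $N$.
\end{proof}

\begin{Lemma}\label{lem:dimension}
The dimensions of the $p$-adic analytic quotients of $G$ are bounded.
\end{Lemma}
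\begin{proof}
For some procyclic subgroup $C$ the set $C^G$ has Haar measure $\varepsilon>0$. Let $Q$ be an analytic quotient of dimension greater than $7$. Its Lie algebra is of type (iv), and we will show that $\varepsilon\le p^{-n}$, where $n=\dim\n$.

The pro-$p$ group $Q$ acts on each $\n_k/\n_{k+1}$ by a character with values in $1+p\Z_p$. Let $Q_1$ be the kernel of the character for $k=1$. Its Lie algebra is $\n$, and $Q/Q_1$ is infinite and abelian. Let $A$ be the image of $C$ in $Q$. Since $A^Q$ has measure at least $\varepsilon$, the group $A$ has infinite image in $Q/Q_1$. So $A\cap Q_1=1$, and $AQ_1$ has finite index $m$ in $Q$.

For $g\in A$, the set $A^Q\cap gQ_1=g^Q$ is a union of at most $m$ orbits of $Q_1$. For any $h\in Q$, the map $Q_1\to Q_1$ given by $u\mapsto h^{-1}h^u$ has derivative $1-\Ad(h^u)^{-1}$ at $u$, in left-invariant coordinates. This operator on $\n$ is triangular with diagonal entries in $p\Z_p$. So each of the above orbits has relative measure at most $p^{-n}$ in its coset. As $AQ_1$ has measure $1/m$, the measure of $A^Q$ is at most $p^{-n}$.
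\end{proof}

In positive characteristic we will use the following consequence of a theorem of Pink \cite[Theorem~0.2]{Pi}.

\begin{Theorem}[\cite{Pi}]\label{thm:pink}
Let $\mathbf G$ be an absolutely simple adjoint group over a local field $K$, and let $\Gamma\le\mathbf G(K)$ be compact and Zariski dense. Then there are a closed subfield $E$ with $[K:E]<\infty$, a connected semisimple $E$-group $\mathbf H$ and an isogeny $\varphi\colon\mathbf H_K\to\mathbf G$ such that $\Gamma$ contains $\varphi(\Lambda)$ for some compact open subgroup $\Lambda$ of $\mathbf H(E)$.
\end{Theorem}

\begin{Lemma}\label{lem:charp}
If $G\le\GL_n(K)$, where $K$ is a local field of characteristic $p$, then $G$ is solvable.
\end{Lemma}
\begin{proof}
Suppose not. Being pro-$p$, the group $G$ is then not virtually solvable. After passing to a finite extension of $K$, an open subgroup and a quotient, we can assume that $G$ is a group $\Gamma$ as in Theorem~\ref{thm:pink}. Let $f$ be a coefficient of the characteristic polynomial of $\Ad$ which is not constant on $\mathbf G$. By Baire's theorem there are a non-empty open set $W\subseteq\Lambda$ and a procyclic subgroup $C\le G$ with $\varphi(W)\subseteq C^G$. Hence $f(\varphi(W))\subseteq f(C)$.

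Let $\pi$ be a uniformizer of $K$. The group $\Ad G$ preserves a lattice. Since $(1+\pi X)^{p^i}\equiv1\pmod{\pi^{p^i}}$, the image of $\Ad C$ modulo $\pi^k$ has order $O(k)$. So $f(C)$ has $O(k)$ residues modulo $\pi^k$.

On the other hand, non-empty open subsets of $W$ are Zariski dense in $\mathbf H$, so $f\circ\varphi$ is not constant on any of them. Restricting it to a suitable line in an analytic chart, we get a non-constant convergent power series $h(z)$, with $z$ ranging over a ball in $E$. Write $h(z)=h_0(z^q)$, where $q$ is a power of $p$ and $h_0'\ne0$. Near a point at which $h_0'(z^q)\ne0$ we have $|h(z_1)-h(z_2)|=a|z_1-z_2|^q$ for some constant $a>0$. So the number of residues of $f(\varphi(W))$ modulo $\pi^k$ grows exponentially in $k$, a contradiction.
\end{proof}

We will also use Zassenhaus' theorem: over any field, the derived length of a solvable subgroup of $\GL_n$ is at most a number $z(n)$ depending only on $n$ (see \cite[Chapter~3]{We}).

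\begin{proof}[Proof of Theorem~\ref{main:prop}]
By Lemma~\ref{lem:dimension} we can choose $N$ so that $G/N$ is analytic of the largest possible dimension. By Lemma~\ref{lem:kernel}(a), $N$ is finitely generated. If $G/M$ is analytic, then so is $G/(M\cap N)$, and maximality shows that $N$ has finite image in $G/M$. It remains to prove that solvable and linear quotients of $G$ are analytic. For solvable quotients this is Lemma~\ref{lem:kernel}(b).

Let $\bar G\le\GL_n(R)$ be a linear quotient. Since $G$ is finitely generated, we can assume that $R$ is topologically finitely generated, and hence Noetherian. The nilradical of $R$ is then nilpotent, and it is the intersection of the primes $\mathfrak p$ with $\dim R/\mathfrak p\le1$. Each such ring $R/\mathfrak p$ is a finite field or a compact subring of a local field.

The image of $G$ in $\GL_n(R/\mathfrak p)$ is analytic. This is clear if $R/\mathfrak p$ is finite or of characteristic $0$, and otherwise it follows from Lemmas~\ref{lem:charp} and~\ref{lem:kernel}(b). So the image of $N$ in $\GL_n(R/\mathfrak p)$ is a finite $p$-group, and its derived length is at most $z(n)$. The congruence subgroup defined by the nilradical is nilpotent. Therefore the image of $N$ in $\bar G$ is solvable, and $\bar G$ is analytic by Lemma~\ref{lem:kernel}(b).
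\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finitelymany}]
Suppose that an open subgroup has countable NCC. By Theorem~\ref{main:sylow}, some smaller open subgroup is $p$-nilpotent for each of the finitely many primes involved, and so is the direct product of its Sylow subgroups. These have countable NCC, and Theorem~\ref{main:prop} applies to them. The converse holds because a product of procyclic groups of coprime orders is procyclic.
\end{proof}

\section{Profinite groups with countable NCC}

Let $G$ be as in Theorem~\ref{main:profinite}. By Theorems~\ref{main:sylow} and~\ref{main:prop}, its Sylow subgroups are analytic, and we can assume that $G$ is prosolvable. We will use two results on finite solvable groups.
\begin{itemize}
\item (Thompson \cite{Th}) If a solvable group $A$ acts coprimely on a solvable group $K$, then the Fitting height of $K$ is bounded in terms of $|A|$ and the Fitting height of $C_K(A)$.
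\item (Huppert \cite{Hu2}) If $\ell>23$ is prime and a solvable subgroup of $\GL_d(\F_\ell)$ is transitive on lines, then it is conjugate into the semilinear group $\Gamma\mathrm L_1(\F_{\ell^d})$. (Adjoining the scalars makes the group transitive on non-zero vectors.)
\end{itemize}
The group $\Gamma\mathrm L_1(\F_{\ell^d})$ is metacyclic. Its derived subgroup consists of the multiplications by elements of norm $1$, and has order $(\ell^d-1)/(\ell-1)$.

\subsection{Finiteness of the Fitting height}

\begin{Proposition}\label{prop:height}
The group $G$ has a finite normal series with pronilpotent factors.
\end{Proposition}
\begin{proof}
Let $Z$ be the closure of the set of elements of finite order. By Lemma~\ref{lem:basic}(b), there are an element $t$ of finite order, an open normal subgroup $M$ and a procyclic subgroup $C$ with $Z\cap tM\subseteq C^G$. Let $\pi$ be the set of prime divisors of the order of $t$. By Theorem~\ref{main:sylow} we can shrink $M$ so that it has a normal Hall $\pi'$-subgroup $K$ with $M/K$ pronilpotent. By Thompson's theorem, applied to the finite quotients of $K$, it suffices to show that $Y=N_G(\la t\ra)$ has finite Fitting height.

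Let $\pi_1$ be the finite set consisting of the primes which divide $|G/K|$ or are at most $23$. Fix a prime $\ell\notin\pi_1$. Every pro-$\ell$ element $u\in Y$ lies in $K$ and hence commutes with $t$, so $\la t,u\ra=\la tu\ra$ is procyclic. A procyclic group has at most one subgroup of each finite order. Therefore, if two conjugate procyclic subgroups contain $t$, they are conjugate in $Y$. This has two consequences:
\begin{itemize}
\item[(1)] The pro-$\ell$ elements of $Y$ are covered by countably many $Y$-classes of procyclic subgroups.
\item[(2)] All subgroups of order $\ell$ in $Y$ are conjugate in $Y$. Indeed, if $u$ has order $\ell$, then $tu\in Z\cap tM\subseteq C^G$.
\end{itemize}

Let $\bar Y=Y/O_{\ell'}(Y)$. By Theorem~\ref{main:sylow} this group is virtually pro-$\ell$, and so it is $\ell$-adic analytic. It inherits (1) and (2). By (1), its Lie algebra $L$ is sparse. We claim that $\bar Y^{(d)}$ is pro-$\ell$ for $d=\max(2,z(7))$.

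By Proposition~\ref{prop:necessity}, $L$ has a $\bar Y$-invariant series with factors of dimension at most $7$. Reducing invariant lattices in these factors modulo $\ell$, we see that $\bar Y^{(d)}$ acts on $L$ as a pro-$\ell$ group. So every $\ell'$-element $g\in\bar Y^{(d)}$ lies in the kernel $E$ of the adjoint action. The group $E$ is finitely generated and each of its elements has open centralizer, so its center is open in $E$. By Schur's theorem, the torsion elements of $E$ form a finite normal subgroup $T$ of $\bar Y$, and $g\in T$.

If $T=1$, then $g=1$. Otherwise put $O=O_\ell(T)$. Since $O_{\ell'}(T)=1$, we have $C_T(O)\le O$. By (2), the non-trivial normal subgroup $\Omega=\Omega_1(Z(O))$ contains all elements of order $\ell$, and $\bar Y$ is transitive on its lines. By Huppert's theorem $g$ centralizes $\Omega$. For odd $\ell$, a coprime automorphism of a finite $\ell$-group which fixes all elements of order $\ell$ is trivial \cite[IV.5.12]{Hu}. So $g$ centralizes $O$, and again $g=1$. The claim follows.

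Thus $Y^{(d)}$ is $\ell$-nilpotent for all $\ell\notin\pi_1$. By Theorem~\ref{main:sylow}, some open normal subgroup of $Y$ is $\ell$-nilpotent for all $\ell\in\pi_1$. The intersection of these two subgroups is pronilpotent, and the quotient of $Y$ by it is solvable.
\end{proof}

\subsection{The action on the Fitting subgroup}

\begin{proof}[Proof of Theorem~\ref{main:profinite}]
Let $F=\prod F_\ell$ be the largest normal pronilpotent subgroup of $G$, and let $V_\ell=F_\ell/\Phi(F_\ell)$. Each $V_\ell$ is finite. By Proposition~\ref{prop:height} we have $C_G(F)\le F$, and so, as for finite solvable groups, $G/F$ acts faithfully on $\prod V_\ell$. We only consider primes with $V_\ell\ne0$, and put $n_\ell=|\PP(V_\ell)|$.

\emph{Step 1: transitivity.} Apply Lemma~\ref{lem:basic}(b) with $Z=F$. There is a finite set of primes $\pi$, which we take to contain all primes up to $23$, such that some $C^G$ contains a coset of $F^*=\prod_{\ell\notin\pi}F_\ell$ in $F$. Taking $\pi'$-parts, we obtain $F^*\subseteq C^G$, and we can assume that $C\le F$. Hence $G$ is transitive on $\prod_{\ell\notin\pi}\PP(V_\ell)$. By Huppert's theorem, $G$ acts semilinearly on $V_\ell$ for each $\ell\notin\pi$.

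\emph{Step 2: each prime $q$ divides only finitely many $n_\ell$.} Let $K\rtimes P$ be an open normal subgroup as in Theorem~\ref{main:sylow} for the prime $q$. Its orbits on $\prod_{\ell\notin\pi}\PP(V_\ell)$ are open, so it is transitive on the product of almost all the factors. Then $P$ is transitive on the corresponding product of the sets $\PP(V_\ell)/K$, whose sizes are the $q$-parts of the numbers $n_\ell$. Each of these sets with more than one point maps onto a transitive $P$-set of size $q$. By transitivity on the product, the resulting subgroups of index $q$ in $P$ are distinct. There are finitely many such subgroups, since $P$ is finitely generated.

\emph{Step 3: $G/F$ is virtually abelian.} Let $H$ be the open subgroup acting trivially on $V_\ell$ for all $\ell\in\pi$. Then $H/F$ is metabelian, and for $\ell\notin\pi$ the group $H'$ acts on $V_\ell$ by field multiplications from a group of order $n_\ell$.

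Suppose that this action is non-trivial for infinitely many $\ell$. By Step~2 we can choose an infinite set $\Lambda$ of such primes so that all the numbers $\ell$ and $n_\ell$, for $\ell\in\Lambda$, are pairwise coprime. Factor out $\Phi(F)$ and the groups $F_\ell$ with $\ell\notin\Lambda$, so that $F$ becomes $\prod_{\ell\in\Lambda}V_\ell$. Let $B$ be a Hall subgroup of $H'$ for the set of primes dividing some $n_\ell$ with $\ell\in\Lambda$. It meets $F$ trivially, so it is abelian.

For each $\ell\in\Lambda$ choose $0\ne v_\ell\in V_\ell$, and choose an element $b_\ell\in B$ which acts non-trivially on $V_\ell$ and is pro-$q$ for some $q$ dividing $n_\ell$. Then $b_\ell$ fixes no non-zero vector of $V_\ell$, and it acts trivially on $V_{\ell'}$ for all other $\ell'\in\Lambda$. For $I\subseteq\Lambda$, the elements $b_\ell$ $(\ell\in I)$ and $v_\ell$ $(\ell\notin I)$ commute and have pairwise coprime orders. So they generate a procyclic subgroup $C_I$.

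If $\ell\in I\setminus I'$, then no conjugate of $b_\ell$ commutes with a conjugate of $v_\ell$. Hence no procyclic subgroup contains conjugates of both $C_I$ and $C_{I'}$. There are uncountably many sets $I$, a contradiction.

So $H'$ acts non-trivially on only finitely many $V_\ell$. Replacing $H$ by the kernel of its action on these, we get $H'\le F\le H$.

\emph{Step 4: conclusion.} The abelian group $H/F$ is a countable union of procyclic subgroups, and by Baire's theorem one of them is open. Replace $H$ by its preimage. The last assertion of the theorem follows by repeating the beginning of Step~1 in $H$.
\end{proof}

\subsection{An example}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Choose primes $p_i$ and $d_i$ inductively so that $p_i\equiv1\pmod{\prod_{j<i}p_jm_j}$ and $d_i>p_i$, where
\[
m_i=\frac{p_i^{d_i}-1}{p_i-1}.
\]
Since $m_i\equiv d_i\pmod{p_i-1}$, the number $m_i$ is coprime to $p_i-1$. So all the numbers $p_i$ and $m_i$ are pairwise coprime.

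Let $V_i$ be the field of order $p_i^{d_i}$, let $V=\prod V_i$ and let $C=\prod\Z/m_i\Z$. Let $C$ act on $V_i$ through an embedding of $\prod_{j\le i}\Z/m_j\Z$ in $V_i^\times$. The group $G=V\rtimes C$ is metabelian, has finite Sylow subgroups and infinite rank, and is not virtually pronilpotent.

The factor $\Z/m_i\Z$ is transitive on the $\F_{p_i}$-lines of $V_i$. It acts on $V_j$ trivially for $j<i$, and by scalars from $\F_{p_j}$ for $j>i$. So $C$ is transitive on $\prod\PP(V_i)$, and $V$ is covered by the conjugates of the procyclic group $\prod\F_{p_i}$.

Now let $v\in V$ and $1\ne c\in C$, and suppose that the first non-trivial coordinate of $c$ has index $i$. Then $c$ centralizes $V_j$ for $j<i$ and has no non-zero fixed vectors in $V_j$ for $j\ge i$. So $vc$ is conjugate to $v'c$ for some $v'\in V_1\times\dots\times V_{i-1}$. This element lies in the procyclic group $\la v'\ra\times\prod_{j\ge i}\Z/m_j\Z$. There are countably many groups of this form, so $G$ has countable NCC.
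\end{proof}

\end{document}
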